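\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\vs}{vs}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\cost}{cost}

\title[A Skew Littlewood--Richardson Rule]{A Skew Littlewood--Richardson Rule for Hall--Littlewood Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the skew Pieri rules of Konvalinka and Lauve to the product of a skew Hall--Littlewood function with an arbitrary skew Schur function. We determine which terms occur and show that each coefficient is an explicit sign times a polynomial in $\N[t]$. We give subtraction-free combinatorial formulas for these polynomials when the Schur factor is indexed by a broken ribbon, or by a partition with two rows or two columns. We also answer a question of Konvalinka and Lauve by writing the remaining coefficient in their rules as a product over columns.
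\end{abstract}

\maketitle

Let $\Lambda[t]$ be the algebra of symmetric functions with coefficients in $\mathbb Q(t)$. We write $s_\theta$ for skew Schur functions, $P_{\lambda/\mu}$ for skew Hall--Littlewood functions, and $q_r=(1-t)P_r$ for $r>0$. Assaf and McNamara \cite{AM} showed that $s_{\lambda/\mu}\,s_r$ is a signed sum of skew Schur functions, whose shapes arise by adding cells along both borders of $\lambda/\mu$. Konvalinka and Lauve \cite[Theorems 2--4]{KL} proved the Hall--Littlewood analogues
\begin{align}
P_{\lambda/\mu}\,e_r&=\sum(-1)^{|\mu/\mu^-|}\vs_{\lambda^+/\lambda}\,\sk_{\mu/\mu^-}\,P_{\lambda^+/\mu^-},\label{e:e}\\
P_{\lambda/\mu}\,s_r&=\sum(-1)^{|\mu/\mu^-|}\sk_{\lambda^+/\lambda}\,\vs_{\mu/\mu^-}\,P_{\lambda^+/\mu^-},\label{e:s}\\
P_{\lambda/\mu}\,q_r&=\sum(-1)^{|\mu/\mu^-|}\hs_{\lambda^+/\lambda}\,b_{\mu/\mu^-}\,P_{\lambda^+/\mu^-}.\label{e:q}
\end{align}
In all such formulas, the sum is over $\lambda^+\supseteq\lambda$ and $\mu^-\subseteq\mu$ with $|\lambda^+/\lambda|+|\mu/\mu^-|$ equal to the degree of the second factor. The coefficients are polynomials in $t$, recalled in Section \ref{s:prelim}. Those in \eqref{e:e} and \eqref{e:s} are explicit elements of $\N[t]$.

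\medskip

Later work has varied both the family and the multiplier. Warnaar \cite{W} lifted \eqref{e:e}--\eqref{e:q} to Macdonald polynomials. Jing and Liu \cite{JL} obtained these rules, and skew Murnaghan--Nakayama rules, from a general Cauchy identity. Their identity, like the earlier one of Lam, Lauve and Sottile \cite{LLS}, gives a formal expansion for any multiplier, but does not decide the signs or the vanishing of the coefficients. Without skewing, Du, Jin and Lin \cite{DJL} expand the product of a Hall--Littlewood polynomial and a $t$-Demazure atom with coefficients in $\N[t,1-t]$.

\medskip

Our subject is the product $P_{\lambda/\mu}\,s_\theta$ for an arbitrary skew shape $\theta$. Let $\langle\,,\rangle$ be the scalar product for which the Schur functions are orthonormal, and let $\omega$ be the involution $s_\nu\mapsto s_{\nu^c}$. Define the modified skew Hall--Littlewood function $Q'_{\lambda/\mu}$ by
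\begin{equation}\label{e:def}
P_\mu\,f=\sum_\lambda\langle f,Q'_{\lambda/\mu}\rangle\,P_\lambda\qquad(f\in\Lambda[t]).
\end{equation}
It depends on the pair $(\lambda,\mu)$, not only on the diagram. For skew shapes $A$ and $B$, put
\[
C_\theta(A,B)=\langle s_\theta,\;Q'_A\cdot\omega Q'_B\rangle .
\]
A \emph{supertableau} is a filling of a shape from the alphabet $\cdots<\bar2<\bar1<1<2<\cdots$ that weakly increases along rows and down columns, with no unbarred letter repeated in a column and no barred letter repeated in a row.

\begin{theorem}\label{t:main}
For all skew shapes $\lambda/\mu$ and $\theta$,
\begin{equation}\label{e:main}
P_{\lambda/\mu}\,s_\theta=\sum(-1)^{|\mu/\mu^-|}\,C_\theta(\lambda^+/\lambda,\,\mu/\mu^-)\,P_{\lambda^+/\mu^-}.
\end{equation}
Every $C_\theta(\lambda^+/\lambda,\mu/\mu^-)$ lies in $\N[t]$. It is nonzero if and only if some supertableau of shape $\theta$ has $\lambda^+_i-\lambda_i$ letters $i$ and $\mu_i-\mu^-_i$ letters $\bar i$, for all $i$.
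\end{theorem}

A column or a row $\theta$ gives \eqref{e:e} or \eqref{e:s}. Setting $t=0$ gives the skew Littlewood--Richardson rule conjectured in \cite{AM} and proved in \cite{LLS}. The bare identity \eqref{e:main} is an instance of \cite{LLS}; the content of the theorem lies in its last two sentences. We obtain the positivity from Springer theory, which exhibits the coefficients as graded multiplicities. The connection with LLT polynomials in \cite{DJL}, combined with \cite{GH}, offers another route to it.

\medskip

The next two theorems compute $C_\theta$ without subtraction. Let $\kappa$ be a partition and $i\le\ell(\kappa)$, and let $i^*$ be the last row of $\kappa$ of length $\kappa_i$. \emph{Removal at $i$} deletes the last cell of row $i^*$ and has \emph{cost} $i^*-i$. It is undefined for $i>\ell(\kappa)$. A supertableau $T$ acts on a pair of partitions as follows. Read its rows from left to right, beginning with the bottom row. A letter $i$ performs removal at $i$ in the first partition, and $\bar i$ does so in the second. Write $\cost(T)$ for the total cost.

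\begin{theorem}\label{t:ribbon}
If $\theta$ is a broken ribbon, that is, contains no $2\times2$ block, then
\[
C_\theta(\lambda^+/\lambda,\,\mu/\mu^-)=\sum_T t^{\cost(T)},
\]
summed over the supertableaux of shape $\theta$ that carry $(\lambda^+,\mu)$ to $(\lambda,\mu^-)$.
\end{theorem}

In Section \ref{s:two} we attach two finite sets $\mathcal R(A)$ and $\mathcal C(A)$ to each skew shape $A$. An element $\xi$ of either set carries nonnegative integers $w(\xi)$ and $\delta(\xi)$ and a sequence $\pi(\xi)$ of nonnegative integers. Let $K_{\nu,\pi}$ be the number of semistandard tableaux of shape $\nu$ and content $\pi$.

\begin{theorem}\label{t:two}
Let $\nu=(\nu_1,\nu_2)$ be a partition and let $|A|+|B|=|\nu|$. Then
\[
C_\nu(A,B)=C_{\nu^c}(B,A)=\sum t^{w(\xi)+w(\zeta)}\,K_{(\nu_1-\delta,\,\nu_2-\delta),\ \pi(\xi)\pi(\zeta)},
\]
summed over $\xi\in\mathcal R(A)$ and $\zeta\in\mathcal C(B)$ with $\delta:=\delta(\xi)+\delta(\zeta)\le\nu_2$. Here $\pi(\xi)\pi(\zeta)$ is the concatenation.
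\end{theorem}

Finally, Konvalinka and Lauve asked for a concise description of the polynomial $b$ in \eqref{e:q}. Warnaar \cite{W} observed that it is not a product of binomials. It is nevertheless a product of one short sum for each column. Write $m_j(\mu)$ for the number of parts of $\mu$ equal to $j$.

\begin{theorem}\label{t:b}
If $k_j$ is the number of cells in column $j$ of $\lambda/\mu$, then
\[
b_{\lambda/\mu}=\prod_{j\ge1}\ \sum_{i=0}^{k_j}(-1)^i\,t^{\binom{i+1}2+i(m_j(\mu)-k_{j+1})}\qb{k_j}{i}\qb{k_{j+1}+i}{i}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{t:main} holds for every $\theta$, but we do not have a positive tableau formula for every $\theta$. The smallest partition not covered by Theorems \ref{t:ribbon} and \ref{t:two} is $(3,2,1)$. We return to this at the end of the paper.
\end{remark}

Section \ref{s:prelim} rewrites the Pieri coefficients as sums over rearrangements and expands $Q'_{\lambda/\mu}$ in two variables. Section \ref{s:Hopf} contains the Hopf identity and the geometric argument. The four theorems are proved in Section \ref{s:proofs}.

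\section{Combinatorial Preliminaries}\label{s:prelim}

\subsection{Notation, and a rearrangement lemma}

We write $\lambda^c$ for the conjugate of $\lambda$, and set $n(\lambda)=\sum_i(i-1)\lambda_i$ and $h_r=s_r$. The symbol $\chi(\cdot)$ is $1$ if its argument holds and $0$ otherwise. All intervals are intervals of integers. With $k_j=\lambda^c_j-\mu^c_j$, put
\[
\vs_{\lambda/\mu}=\prod_{j\ge1}\qb{m_j(\lambda)}{k_j},\qquad
\sk_{\lambda/\mu}=\prod_{j\ge1}t^{\binom{k_j}2}\qb{m_j(\mu)+k_j}{k_j}.
\]
For $r=|\lambda/\mu|$, the Pieri rules \cite[Ch.~III, (3.2)]{Mac} and \cite[Theorem 1]{KL} (the latter is also in \cite{La}) read
\begin{equation}\label{e:pieri}
\langle e_r,Q'_{\lambda/\mu}\rangle=\vs_{\lambda/\mu},\qquad \langle h_r,Q'_{\lambda/\mu}\rangle=\sk_{\lambda/\mu}.
\end{equation}
The coefficients in \eqref{e:q} are $\hs_{\lambda/\mu}=\langle q_r,Q'_{\lambda/\mu}\rangle$ and
\begin{equation}\label{e:b}
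b_{\lambda/\mu}=\sum_{\mu\subseteq\kappa\subseteq\lambda}(-t)^{|\kappa/\mu|}\vs_{\lambda/\kappa}\,\sk_{\kappa/\mu}.
\end{equation}
Applying \eqref{e:def} to a product $fg$ gives the branching rule
\begin{equation}\label{e:branch}
Q'_{\lambda/\mu}[X+Y]=\sum_\kappa Q'_{\lambda/\kappa}[Y]\,Q'_{\kappa/\mu}[X].
\end{equation}

Regard $\lambda$ and $\mu$ as vectors of length $n=\ell(\lambda)$, and write $\gamma\sim\mu$ if the vector $\gamma$ is a rearrangement of $\mu$. For integer vectors $\gamma\le\alpha$ (componentwise), define
\[
d(\alpha,\gamma)=\sum_{i<k}\#\bigl((\gamma_i,\alpha_i]\cap[\gamma_k,\alpha_k]\bigr),\qquad
v(\alpha,\gamma)=\sum_{i<k}\chi(\alpha_i=\alpha_k,\ \gamma_i<\gamma_k).
\]

\begin{lemma}\label{l:key}
Pad $\lambda$ and $\mu$ with zeros to any common length, and fix $\alpha\sim\lambda$. Then
\[
\sk_{\lambda/\mu}=\sum_{\gamma\sim\mu,\ \gamma\le\alpha}t^{d(\alpha,\gamma)},\qquad
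\vs_{\lambda/\mu}=\sum_{\gamma\sim\mu,\ \alpha_i-\gamma_i\in\{0,1\}}t^{v(\alpha,\gamma)}.
\]
\end{lemma}

\begin{proof}
In both sums, exactly $k_j$ of the intervals $(\gamma_i,\alpha_i]$ contain $j$. Hence
\[
d(\alpha,\gamma)=\sum_j\binom{k_j}2+\sum_{i<k}\chi(\gamma_i<\gamma_k\le\alpha_i).
\]
Build $\gamma$ by placing the parts of $\mu$ from largest to smallest. The parts equal to $j\geq1$ occupy $m_j(\mu)$ of the $m_j(\mu)+k_j$ unused positions with $\alpha_i\ge j$. The terms with $\gamma_k=j$ in the last sum count the inversions of this choice, which gives the Gaussian coefficient in $\sk_{\lambda/\mu}$.

In the second formula one chooses, for each $j$, which $k_j$ of the $m_j(\lambda)$ entries $\alpha_i=j$ to decrease. The statistic $v$ counts the inversions of these choices.
\end{proof}

By \eqref{e:pieri}, \eqref{e:branch} and Lemma \ref{l:key},
\begin{equation}\label{e:chain}
Q'_{\lambda/\mu}(x_1,\dots,x_N)=\sum_{\mu\sim\gamma^0\le\gamma^1\le\dots\le\gamma^N=\lambda}\ \prod_{s=1}^N t^{d(\gamma^s,\gamma^{s-1})}x_s^{|\gamma^s|-|\gamma^{s-1}|}.
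\end{equation}
The same formula holds for $\omega Q'_{\lambda/\mu}$ with $v$ in place of $d$, if each step changes every entry by at most $1$.

\subsection{Expansions in two variables}\label{s:two}

In this subsection $h_p$ means $h_p(x,y)$. For a list $R=(R_1,\dots,R_n)$ of nonempty intervals $R_i=[b_i,a_i]$, put
\[
G(R)=\sum_{b\le c\le a}t^{d(a,c)+d(c,b)}\,x^{|c|-|b|}\,y^{|a|-|c|}.
\]
We call $c_i$ the \emph{cut} of $R_i$. By \eqref{e:chain},
\begin{equation}\label{e:G}
Q'_{\lambda/\mu}(x,y)=\sum_{\gamma\sim\mu,\ \gamma\le\lambda}G\bigl([\gamma_1,\lambda_1],\dots,[\gamma_n,\lambda_n]\bigr).
\end{equation}
Up to normalization, $G(R)$ is a horizontal-strip LLT polynomial in two variables. Local relations similar to those below are familiar in that setting; compare \cite{Tom}.

Two intervals are \emph{staggered} if they meet and neither contains the other. Put $\epsilon(I,J)=1$ if $J\subseteq I$ and $\min I<\min J$, and $\epsilon(I,J)=0$ otherwise.

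\begin{lemma}\label{l:moves}
The polynomials $G$ satisfy the following identities.

\emph{Delete.} If $a_1<b_i$ for all $i>1$, then $G(R)=h_{a_1-b_1}\,G(R_2,\dots,R_n)$.

\emph{Rotate.} We have $G(R)=t^\rho\,G([b_n-1,a_n-1],R_1,\dots,R_{n-1})$, where
\[
\rho=\sum_{i<n}\bigl(\chi(a_n\le a_i)-\chi(b_n\le b_i)\bigr).
\]

\emph{Swap.} If $I$ and $J$ are not staggered, then
\[
G(\dots,I,J,\dots)=t^{\epsilon(I,J)-\epsilon(J,I)}\,G(\dots,J,I,\dots).
\]

\emph{Split.} If $\{I,J\}=\{[b,a],[b',a']\}$ with $b<b'\le a<a'$, then
\begin{align*}
G(\dots,I,J,\dots)={}&t^{\chi(I=[b,a])}\,G(\dots,[b',a],[b,a'],\dots)\\
&+t^\sigma(xy)^{a-b'+1}\,G(\dots,[b,b'-1],[a+1,a'],\dots),
\end{align*}
where
\[
\sigma=\sum_{R_k\text{ before }I}\#\bigl([b',a]\cap(b_k,a_k]\bigr)+\sum_{R_k\text{ after }J}\#\bigl([b',a]\cap[b_k-1,a_k]\bigr).
\]
\end{lemma}

\begin{proof}
Disjoint intervals contribute nothing to the exponent of $t$. This proves Delete, and Swap for disjoint intervals. For Rotate, note that
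\[
\#\bigl((\gamma_i,\alpha_i]\cap[\gamma_n,\alpha_n]\bigr)-\#\bigl((\gamma_n-1,\alpha_n-1]\cap[\gamma_i,\alpha_i]\bigr)=\chi(\alpha_n\le\alpha_i)-\chi(\gamma_n\le\gamma_i).
\]
Add this for $(\alpha,\gamma)=(a,c)$ and $(\alpha,\gamma)=(c,b)$. The terms involving $c$ cancel.

Now let $I=[b_I,a_I]$ and $J=[b_J,a_J]$ be neighbors in the list that meet. Call their left ends $b\le b'$, their right ends $a\le a'$, and their cuts $c\le c'$. Fix $c$, $c'$ and all other cuts.

The sum of the indicator functions of $(b_I,c_I]$ and $(b_J,c_J]$ depends only on $b,b',c,c'$. The same is true for closed intervals, and likewise above the cuts. So these six numbers determine the monomial in $x,y$ and every contribution to the exponent that involves a third interval. The pair $(I,J)$ itself contributes
\[
\max(c-b',0)+\max(a-c',0)+\chi(b_I<b_J\le c_I)+\chi(c_I<c_J\le a_I).
\]
Only the last two terms depend on the arrangement. Raise $t$ to their sum, and add over the admissible assignments of $c,c'$ to $I,J$. For $b<b'\le a<a'$ the results are as follows.
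\[
\begin{array}{c|cccc}
I,\ J& c=c' & b'\le c<c'\le a & \substack{\text{exactly one of}\\ c<b',\ c'>a} & c<b',\ c'>a\\[4pt]\hline
{[b',a],\,[b,a']}&1&1+t&1&0\\
{[b,a'],\,[b',a]}&t&t+t^2&t&0\\
{[b',a'],\,[b,a]}&1&1+t&1&1\\
{[b,a],\,[b',a']}&t&t+t^2&t&1
\end{array}
\]
The first two rows remain valid if $a=a'$. If $b=b'$, both orders give the first row. This proves Swap.

The table also proves Split, once the terms in its last column are identified. Their cuts are exactly the cuts of $[b,b'-1]$ and $[a+1,a']$, and the pair contributes $0$ to the exponent both before and after this replacement. The replacement divides the monomial by $(xy)^{a-b'+1}$. It lowers the contribution of an earlier interval $R_k$ by
\[
\#\bigl([b',a]\cap(b_k,c_k]\bigr)+\#\bigl([b',a]\cap(c_k,a_k]\bigr),
\]
and that of a later interval $R_k$ by
\[
\#\bigl([b'+1,a+1]\cap[b_k,c_k]\bigr)+\#\bigl([b',a]\cap[c_k,a_k]\bigr).
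\]
These quantities are independent of $c_k$, and they add up to $\sigma$.
\end{proof}

The lemma gives a procedure for evaluating $G(R)$. If Delete applies, use it. Otherwise, Swap the first interval toward the end of the list. If it comes to stand just before an interval with which it is staggered, apply Split. If it reaches the end, apply Rotate. Then start again with each resulting list, stopping at the empty list.

The procedure terminates. Each Rotate shifts the traveling interval one step to the left and leaves the others fixed, so a Delete or a Split must occur. Delete shortens the list. The second term of Split lowers the total length $\sum(a_i-b_i)$. The first term preserves the total length and raises $\sum(a_i-b_i)^2$.

We thus obtain a finite tree. The product of the factors along the path to a leaf has the form $t^w(xy)^\delta h_{\pi_1}\cdots h_{\pi_n}$. Here $w\ge0$, because $G(R)$ is a polynomial and nothing cancels.

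\medskip

\noindent\emph{The set $\mathcal R(\lambda/\mu)$} consists of the leaves of the trees for all the lists in \eqref{e:G}, each with its data $w,\delta,\pi$. For example, $\mathcal R(22/\emptyset)$ has three elements, with products $(xy)^2$, $t\,xy\,h_2$ and $t^2h_4$.

\medskip

\noindent\emph{The set $\mathcal C(\lambda/\mu)$} consists of the tuples $(\gamma;S_1,\dots,S_{\lambda_1})$ of the following kind. The vector $\gamma\sim\mu$ satisfies $\lambda_i-\gamma_i\in\{0,1,2\}$ for all $i$. Each $S_j$ is a standard tableau with at most two rows and with $n_j=\#\{i:\lambda_i=j,\ \gamma_i=j-1\}$ cells. If $S_j$ has shape $(f_j,g_j)$, we put
\[
w=\inv(\gamma)+\sum_j\maj(S_j),\qquad \delta=\#\{i:\lambda_i-\gamma_i=2\}+\sum_jg_j,\qquad \pi_j=f_j-g_j,
\]
where $\inv(\gamma)=\#\{i<k:\gamma_i<\gamma_k\}$.

\begin{proposition}\label{p:two}
For every skew shape $A$,
\[
Q'_A(x,y)=\sum_{\xi\in\mathcal R(A)}t^{w(\xi)}(xy)^{\delta(\xi)}h_{\pi(\xi)},\qquad
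(\omega Q'_A)(x,y)=\sum_{\zeta\in\mathcal C(A)}t^{w(\zeta)}(xy)^{\delta(\zeta)}h_{\pi(\zeta)}.
\]
\end{proposition}

\begin{proof}
The first formula has just been proved. For the second, let $A=\lambda/\mu$ and use the $\omega$-version of \eqref{e:chain}, with chains $\gamma\le c\le\lambda$. A pair $i<k$ contributes
\[
\chi(\lambda_i=\lambda_k,\ c_i<c_k)+\chi(c_i=c_k,\ \gamma_i<\gamma_k)
\]
to the exponent of $t$.

Suppose that $\gamma_i<\gamma_k$. Then $c_i\le c_k$. If $c_i<c_k$, then $\lambda_i\le c_i+1\le\lambda_k\le\lambda_i$. So the contribution is $1$ in either case. Suppose instead that $\gamma_i\ge\gamma_k$. Then the contribution is $1$ if $\lambda_i=\lambda_k=c_k=j$ and $\gamma_i=\gamma_k=c_i=j-1$ for some $j$, and it is $0$ otherwise.

Summing over $c$ for fixed $\gamma$ therefore gives
\[
t^{\inv(\gamma)}(xy)^{\#\{i:\lambda_i-\gamma_i=2\}}\prod_j\ \sum_{i}\qb{n_j}{i}x^iy^{n_j-i}.
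\]
The inner sum enumerates two-letter words by inversions, hence by major index (MacMahon). By the RSK correspondence \cite[Ch.~7]{St}, it equals $\sum_{S_j}t^{\maj(S_j)}s_{(f_j,g_j)}(x,y)$. Finally, $s_{(f,g)}(x,y)=(xy)^gh_{f-g}$.
\end{proof}

\section{Hopf and Springer Perspectives on Skew Elements}\label{s:Hopf}

\subsection{The Hopf identity}

The following is the identity of \cite{LLS} in our notation. We include its short derivation.

\begin{lemma}\label{l:Hopf}
For homogeneous $f\in\Lambda[t]$,
\[
P_{\lambda/\mu}\,f=\sum(-1)^{|\mu/\mu^-|}\bigl\langle f,\,Q'_{\lambda^+/\lambda}\cdot\omega Q'_{\mu/\mu^-}\bigr\rangle\,P_{\lambda^+/\mu^-}.
\]
\end{lemma}

\begin{proof}
Write the coproduct of $f$ as $\sum f_{(1)}\otimes f_{(2)}$, so that
\[
f[X]=\sum f_{(1)}[X+Y]\,f_{(2)}[-Y].
\]
The left side of the lemma is the coefficient of $P_\mu[Y]$ in $P_\lambda[X+Y]\,f[X]$. By \eqref{e:def}, this product equals
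\[
\sum\ \sum_{\lambda^+,\mu^-}\langle f_{(1)},Q'_{\lambda^+/\lambda}\rangle\,P_{\lambda^+/\mu^-}[X]\,P_{\mu^-}[Y]\,f_{(2)}[-Y].
\]
The coefficient of $P_\mu[Y]$ in $P_{\mu^-}[Y]f_{(2)}[-Y]$ is $(-1)^{|\mu/\mu^-|}\langle f_{(2)},\omega Q'_{\mu/\mu^-}\rangle$. Now use the fact that the coproduct is adjoint to the product.
\end{proof}

\subsection{The Springer setting}

We use two standard facts.

First, write $P_\mu P_\kappa=\sum_\lambda f^\lambda_{\mu\kappa}(t)P_\lambda$. Let $z$ be a nilpotent operator of Jordan type $\lambda$ on a vector space over $\mathbb F_u$. The number of $z$-stable subspaces of type $\mu$ with quotient of type $\kappa$ is
\begin{equation}\label{e:Hall}
u^{n(\lambda)-n(\mu)-n(\kappa)}f^\lambda_{\mu\kappa}(u^{-1});
\end{equation}
see \cite[Ch.~III, \S3]{Mac}.

Second, write $s_\nu=\sum_\kappa K_{\nu\kappa}(t)P_\kappa$, and let $S^\nu$ be the irreducible representations of $\mathfrak S_r$. Over $\mathbb F_q$, the direct image of $\overline{\mathbb Q}_\ell$ under the Springer resolution of the nilpotent cone of $\mathfrak{gl}_r$ decomposes as $\bigoplus_\nu S^\nu\otimes\mathcal F_\nu$. The decomposition is $\mathrm{GL}_r$-equivariant and compatible with Frobenius. For $u$ a power of $q$, the trace of Frobenius on the stalk of $\mathcal F_\nu$ at an $\mathbb F_u$-point of type $\kappa$ is
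\begin{equation}\label{e:Green}
u^{n(\kappa)}K_{\nu\kappa}(u^{-1});
\end{equation}
see \cite{HS,Lu}.

Fix a vector space $M$ over $\mathbb F_q$ with a nilpotent operator $z$ of type $\lambda$, and let $r=|\lambda/\mu|$. Let $Z$ be the variety of chains $M=M_0\supset M_1\supset\dots\supset M_r$ of $z$-stable subspaces in which $M_i$ has codimension $i$ and $M_r$ has type $\mu$.

\begin{proposition}\label{p:Springer}
The group $\mathfrak S_r$ acts on the compactly supported cohomology of $Z$, and
\[
\langle s_\nu,Q'_{\lambda/\mu}\rangle=\sum_i\bigl[H^{2i}_c(Z):S^\nu\bigr]\,t^{n(\lambda)-n(\mu)-i}.
\]
In particular, $Q'_{\lambda/\mu}$ is an $\N[t]$-linear combination of Schur functions.
\end{proposition}

\begin{proof}
Call a variety \emph{even} if its odd cohomology $H_c^{2i+1}$ vanishes and $q^i$ is the only eigenvalue of Frobenius on $H^{2i}_c$. A projective bundle or an affine-space bundle over an even variety is even. By the long exact sequence, a variety is even if a closed subvariety and its complement are both even.

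Following Spaltenstein \cite{Sp}, stratify $Z$ by the types of all the $M_i$. Suppose that $M_i$ has type $\kappa$. Let $E_j$ be the space of linear forms on $M_i$ that vanish on $zM_i$ and on $\ker(z^{j-1}|M_i)$; its dimension is $\kappa^c_j$. The stable hyperplanes whose type is $\kappa$ minus a cell of column $j$ form $\mathbb P(E_j)\setminus\mathbb P(E_{j+1})$, which is an affine-space bundle over $\mathbb P(E_j/E_{j+1})$.

When the types are fixed, the $E_j$ are vector bundles. So each stratum is a tower of projective bundles and affine-space bundles, and is even. The dimensions of the spaces $\ker(z^j|M_i)$ are upper semicontinuous, so the strata can be ordered with closed initial unions. Hence $Z$ is even.

Let $Y$ be the variety of stable subspaces $N\subseteq M$ of type $\mu$. The quotients $M/N$ form a vector bundle of rank $r$ with a nilpotent endomorphism, and $Z\to Y$ is the associated family of Springer fibers. By equivariance, the $\mathcal F_\nu$ define complexes on $Y$. Proper base change gives
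\[
H^*_c(Z)=\bigoplus_\nu S^\nu\otimes H^*_c(Y,\mathcal F_\nu).
\]
Apply the Grothendieck--Lefschetz trace formula to $\mathcal F_\nu$ on $Y$. By evenness, \eqref{e:Hall} and \eqref{e:Green},
\[
\sum_i\bigl[H^{2i}_c(Z):S^\nu\bigr]u^i=u^{n(\lambda)-n(\mu)}\sum_\kappa f^\lambda_{\mu\kappa}(u^{-1})K_{\nu\kappa}(u^{-1})
\]
for every power $u$ of $q$. By \eqref{e:def}, the sum on the right is the value of the polynomial $\langle s_\nu,Q'_{\lambda/\mu}\rangle$ at $t=u^{-1}$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:Hopf} gives \eqref{e:main}. Proposition \ref{p:Springer} and the Littlewood--Richardson rule give $C_\theta\in\N[t]$. Consequently $C_\theta$ vanishes if and only if it vanishes at $t=1$. By \eqref{e:chain},
\[
Q'_{\lambda/\mu}\big|_{t=1}=\sum_{\gamma\sim\mu,\ \gamma\le\lambda}h_{\lambda-\gamma}.
\]

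We claim that $h_{\lambda-\mu}-h_{\lambda-\gamma}$ is Schur positive for each $\gamma$ in this sum. Suppose that $i<k$ and $\gamma_i<\gamma_k$. Exchanging these two entries preserves $\gamma\le\lambda$. It replaces $\lambda_i-\gamma_i$ and $\lambda_k-\gamma_k$ by two numbers that lie between them and have the same sum. By the Pieri rule, this adds a Schur positive function to $h_{\lambda-\gamma}$. Repeated exchanges lead to $\mu$, which proves the claim.

Apply the claim to both factors in the definition of $C_\theta$. It follows that $C_\theta(\lambda^+/\lambda,\mu/\mu^-)$ is nonzero exactly when $\langle s_\theta,\,h_{\lambda^+-\lambda}\,e_{\mu-\mu^-}\rangle$ is nonzero. By the two Pieri rules for Schur functions, this scalar product counts the supertableaux in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ribbon}]
We use the method of noncommutative symmetric functions \cite{FG,GKL}. Operators act on the right. On the vector space spanned by partitions, define
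\[
\kappa\,L_f=\sum_\eta\langle f,Q'_{\kappa/\eta}\rangle\,\eta .
\]
By \eqref{e:branch}, $f\mapsto L_f$ is an algebra homomorphism. Let $u_i$ perform removal at $i$ and multiply by $t$ to the cost; it gives $0$ when the removal is undefined. We claim that
\begin{equation}\label{e:EH}
L_{e_r}=\sum_{i_1>\dots>i_r}u_{i_1}\cdots u_{i_r},\qquad
L_{h_r}=\sum_{i_1\le\dots\le i_r}u_{i_1}\cdots u_{i_r}.
\end{equation}

A strictly decreasing word treats the blocks of equal rows of $\kappa$ from the bottom up, and no block is affected by removals below it. Suppose that a block consists of the rows $p+1,\dots,p+m$ and receives the letters $j_1>\dots>j_k$. Then its last $k$ rows each lose a cell, at total cost $\sum_s(p+m-s+1-j_s)$. Summing over the letters gives $\qb mk$. So the first formula follows from \eqref{e:pieri}.

Denote the two right sides of \eqref{e:EH} by $E_r$ and $H_r$. For $r>0$, moving a letter between the two factors shows that $\sum_k(-1)^kE_kH_{r-k}=0$. The functions $e_k$ and $h_k$ satisfy the same recursion, so the second formula follows from the first.

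Next, on the span of pairs of partitions, define
\[
(\alpha,\beta)\,D_f=\sum_{\kappa,\eta}\bigl\langle f,\,Q'_{\alpha/\kappa}\cdot\omega Q'_{\beta/\eta}\bigr\rangle\,(\kappa,\eta).
\]
By \eqref{e:branch}, $f\mapsto D_f$ is again an algebra homomorphism. Let $U_\theta$ be the sum of the actions of all supertableaux $T$ of shape $\theta$, weighted by $t^{\cost(T)}$. We must show that $U_\theta=D_{s_\theta}$.

Read from the bottom up, a single column consists of unbarred letters with strictly decreasing indices, followed by barred letters with weakly increasing indices. By \eqref{e:EH},
\[
U_{(1^r)}=\sum_kL_{e_k}\otimes L_{h_{r-k}}=D_{e_r}.
\]

For ribbons $\theta$ and $\theta'$, place the first cell of $\theta'$ (in reading order) either to the right of the last cell of $\theta$ or above it. Call the resulting ribbons $\theta^{\rightarrow}$ and $\theta^{\uparrow}$. Any two letters in these cells are allowed in exactly one of the two positions. Hence
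\[
U_\theta U_{\theta'}=U_{\theta^\rightarrow}+U_{\theta^\uparrow},\qquad\text{and likewise}\qquad s_\theta s_{\theta'}=s_{\theta^\rightarrow}+s_{\theta^\uparrow}.
\]
Every ribbon with more than one column is of the form $\theta^\rightarrow$ with $\theta'$ a single column, and then $\theta^\uparrow$ has fewer columns. Induction on the number of columns proves the theorem for ribbons. Both $U_\theta$ and $D_{s_\theta}$ are multiplicative over connected components, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
The first equality holds because $\omega$ is an isometry. Since $\nu$ has at most two rows, $C_\nu(A,B)$ is the coefficient of $s_\nu(x,y)$ in $Q'_A(x,y)\cdot(\omega Q'_B)(x,y)$. Expand both factors by Proposition \ref{p:two}. The coefficient of $s_\nu(x,y)$ in $(xy)^\delta h_\pi$ is $K_{(\nu_1-\delta,\nu_2-\delta),\pi}$ if $\delta\le\nu_2$, and it is $0$ otherwise.
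\end{proof}

\begin{proof}[Proof of Theorem \ref{t:b}]
As in the proof of \cite[Lemma 5]{KL}, the nonzero terms of \eqref{e:b} correspond to independent choices of $s_j=\lambda^c_j-\kappa^c_j$ with $0\le s_j\le\min(k_j,m_j(\lambda))$. So $b_{\lambda/\mu}$ is a product over columns.

Fix $j$, and abbreviate $k=k_j$, $k'=k_{j+1}$ and $m=m_j(\mu)$. Then $m_j(\lambda)=m+k-k'$, and the $j$th factor is
\[
F=\sum_{s=0}^k(-1)^{k-s}\,t^{\binom{k-s+1}2}\qb{m+k-k'}{s}\qb{m+k-s}{k-s}.
\]
Put $(z)_N=\prod_{i=0}^{N-1}(1-zt^i)$. We use the two $t$-binomial expansions
\[
(z)_N=\sum_s(-1)^st^{\binom s2}\qb Ns z^s,\qquad \frac1{(z)_{N+1}}=\sum_i\qb{N+i}{i}z^i .
\]
Since $\binom{k-s+1}2=\binom{k+1}2+\binom s2-ks$, they show that $F$ is $(-1)^kt^{\binom{k+1}2}$ times the coefficient of $z^k$ in
\[
\frac{(zt^{-k})_{m+k-k'}}{(z)_{m+1}}=\frac{(zt^{-k})_k}{(zt^{m-k'})_{k'+1}}.
\]
The two fractions are equal because both cross products are $(zt^{-k})_{m+k+1}$. In the second fraction, take $z^{k-i}$ from the numerator and $z^i$ from the reciprocal of the denominator. The identity
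\[
\binom{k+1}2+\binom{k-i}2-k(k-i)=\binom{i+1}2
\]
then gives the stated factor.
\end{proof}

\begin{remark}
For $\lambda/\mu=53322/3221$, the second column has $k_2=k_3=m_2(\mu)=2$. Its factor is
\[
t^7+t^6+2t^5-t^3-2t^2-t+1,
\]
which accounts for the irregular factor in the last example of \cite{KL}. Also $b_{21/1}=(1-t)(1-t-t^2)$ changes sign for $0<t<1$. So the positivity in Theorem \ref{t:main} does not carry over to the multipliers $q_r$, even on that interval.
\end{remark}

\begin{remark}
Since $D_{fg}=D_fD_g$, Theorems \ref{t:ribbon} and \ref{t:two}, together with the Littlewood--Richardson rule, give a subtraction-free formula whenever each connected component of $\theta$ is a ribbon, has at most two rows, or has at most two columns.

The hypothesis of Theorem \ref{t:ribbon} cannot simply be dropped. For $\theta=(2,2)$, $\lambda=\mu=\emptyset$ and $\lambda^+=(1^4)$, the sum over tableaux is $t^2+t^3+t^4$, whereas the true coefficient is $t^2+t^4$.

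A positive combinatorial formula for all $C_\theta$ would contain the Littlewood--Richardson rule, at $t=0$. It would also contain a formula for the Kostka--Foulkes polynomials, at $\lambda=\mu=\emptyset$. By \eqref{e:chain}, it would follow from a combinatorial Schur expansion of horizontal-strip LLT polynomials, which is not known even in the unicellular case \cite{KO,Tom}. We have not found such a formula, and that problem remains open.
\end{remark}

\end{document}
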